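\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[top=1in, bottom=1.25in, left=1.25in, right=1.25in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Id}{Id}
\newcommand{\Lapl}{\mathcal{L}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Calder\'on problem for Yang-Mills connections: a short proof]{A short proof of uniqueness in the Calder\'on problem for Yang-Mills connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ceki\'c proved that a Hermitian vector bundle with a unitary Yang-Mills connection is determined by the Dirichlet-to-Neumann map of the connection Laplacian on any non-empty open part of the boundary. We give a short proof of this theorem, for smooth metrics, arbitrary bundles and all dimensions $n \geq 2$. The Dirichlet principle identifies the two connections to first order at the boundary. The isomorphism is then the map that matches harmonic sections with equal boundary values. The only results quoted are the solvability of the Dirichlet problem, the existence of its Green kernel and Aronszajn's unique continuation theorem.
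\end{abstract}

\maketitle

\section{Introduction}

This note concerns the recovery of a Yang-Mills connection from boundary measurements. Let $(M, g)$ be a smooth, compact, connected Riemannian $n$-manifold with non-empty boundary, and let $A$ be a unitary connection on a Hermitian vector bundle $E \to M$ of rank $m$. We write $d_A$ for the covariant derivative and $\Lapl_A = d_A^*d_A$ for the connection Laplacian, and we call a section $u$ \emph{harmonic} if $\Lapl_A u = 0$. Every $f \in C^\infty(\partial M; E)$ has a unique harmonic extension $u_f$. With $\nu$ the outer unit normal, the Dirichlet-to-Neumann (DN) map is
\[
\Lambda_A f = (d_A u_f)(\nu).
\]
The Calder\'on problem for connections asks whether $\Lambda_A$ determines $A$ up to gauge. Ceki\'c \cite{Cek} showed that it does when $A$ is \emph{Yang-Mills}, that is, when its curvature satisfies
\[
D_A^* F_A = 0,
\]
where $D_A$ is the induced connection on $\operatorname{End} E$. His result is the counterpart for connections of a theorem of Guillarmou and S\'a Barreto on Einstein metrics \cite{GS}.

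\subsection{Motivation.}
The proof in \cite{Cek} has several stages. A pseudodifferential factorisation of $\Lapl_A$ gives the Taylor series of $A$ at the boundary, which is used to enlarge the manifold and the bundles. Runge approximation, obtained from the Dirichlet problem in negative Sobolev spaces, then supplies harmonic frames along embedded curves. Finally the holonomies are compared, with a separate induction on self-intersections when $n = 2$.

The Yang-Mills hypothesis has recently been removed for $n \geq 3$, even with an unknown metric, for the trivial bundle of rank two \cite{OAI} and for the trivial line bundle \cite{CFKU}. Those proofs rest on a much harder continuation of Green kernels in two variables, and the statements do not include surfaces or general bundles. Our aim is to show how little analysis the Yang-Mills case needs.

\subsection{Uniqueness via harmonic sections.}
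We prove the main theorem of \cite{Cek}, which is Theorem 1.3 there and contains Theorems 1.1 and 1.2 of that paper.

\begin{theorem}[Ceki\'c]\label{main}
Suppose $n \geq 2$ and let $\Gamma \subset \partial M$ be open and non-empty. Let $A$ and $B$ be smooth unitary Yang-Mills connections on Hermitian vector bundles $E$ and $E'$ over $M$, where $E|_\Gamma = E'|_\Gamma$ as Hermitian bundles. If
\begin{equation}\label{DN}
(\Lambda_A f)|_\Gamma = (\Lambda_B f)|_\Gamma \quad \text{for all } f \in C_0^\infty(\Gamma; E),
\end{equation}
then there is a smooth unitary isomorphism $H: E' \to E$ with $H|_\Gamma = \Id$ and $H^*A = B$.
\end{theorem}

Here $H^*A = B$ means $d_A \circ H = H \circ d_B$. Connectedness of $M$ is implicit in \cite{Cek}, since \eqref{DN} says nothing about a component that misses $\Gamma$.

Write $v_f$ for the harmonic extension of $f$ to $E'$. The proof rests on two observations.
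\begin{enumerate}
\item The Yang-Mills equation has order two, so it is enough to know that $A$ and $B$ agree to \emph{first} order on $\Gamma$. This follows by testing the Dirichlet principle for $B$ on an explicit approximate solution for $A$.
\item The isomorphism must satisfy $Hv_f = u_f$. The vectors $v_f(x)$ span the fibre at each interior point, so this formula determines $H$. Local isomorphisms satisfying it therefore glue, and the set where they exist turns out to be open and closed.
\end{enumerate}
None of the stages listed above is needed. Of Runge approximation only the spanning property remains, and surfaces require no special treatment.

Several ingredients come from earlier work, and we prove each in the form we use. From \cite[Sections 4 and 6]{Cek} we take the central idea that the Yang-Mills equation is elliptic in a harmonic frame, the comparison of two such frames at the boundary, and the use of unitarity to keep the second frame non-singular. Matching solutions with equal boundary values by an open-closed argument is the Poisson embedding method of Lassas, Liimatainen and Salo \cite{LLS}, which descends from \cite{LaU}. Bundle versions, based on interior sources in an enlarged manifold, appear in \cite{GK} in the analytic category and in \cite[Section 2]{OAI}. The latter is the closest to our Section \ref{sec:global}: it contains a spanning lemma and uses harmonic frames at the frontier of a maximal match. Boundary determination by oscillating data goes back to Kohn and Vogelius \cite{KV}; see \cite{BS} for first order terms and \cite[Section 5]{Sal} for approximate solutions like ours. What we add is the one-sided energy comparison of Section \ref{sec:boundary}, and an arrangement of these ideas that stays inside $M$ and uses only a first order jet.

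\subsection{Organisation of the paper.}
Section \ref{sec:prelim} fixes notation and states the standard facts we use. Section \ref{sec:boundary} treats the boundary, and Section \ref{sec:global} proves Theorem \ref{main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Local expressions.}
Hermitian products are written $\langle \cdot, \cdot \rangle$. For $1$-forms with scalar, vector or matrix values we also use the bilinear pairing $(\alpha, \beta) = g^{jk}\alpha_j\beta_k$. Integrals are taken with respect to the Riemannian densities.

For a unitary connection, $d_A^*$ on $1$-forms and $D_A^*$ on $2$-forms are minus the $g$-trace of the covariant derivative. This description does not involve the Hermitian structure, so the next two formulas hold in any local frame $U$ of $E$, orthonormal or not. Define the connection matrix $\omega$ by $d_A U = U\omega$, and put $F = d\omega + \omega \wedge \omega$. For a $\mathbb{C}^m$-valued function $b$,
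\begin{equation}\label{local}
\Lapl_A(Ub) = U\big(d^*db - 2(\omega, db) + (d^*\omega)b - (\omega, \omega)b\big),
\end{equation}
and the Yang-Mills equation reads
\begin{equation}\label{YM}
d^*F = g^{jk}[\omega_j, F_{kl}]\,dx^l.
\end{equation}

\subsection{Elliptic theory.}
A section with $d_Au = 0$ has constant length, so $\Lapl_A$ has no Dirichlet kernel. Hence the Dirichlet problem with smooth source and boundary value has a unique smooth solution \cite[Chapter 5]{Tay}. Put $Q_A(u) = \int_M |d_Au|^2$. If $w$ is smooth with boundary value $f$, integration by parts gives the Dirichlet principle
\begin{equation}\label{dirichlet}
Q_A(w) = Q_A(u_f) + Q_A(w - u_f), \qquad Q_A(u_f) = \int_{\partial M} \langle \Lambda_A f, f\rangle.
\end{equation}

For $x \in M^\circ$ and $e \in E_x$, the Green kernel provides an integrable section $G$, smooth on $M \setminus \{x\}$, with $\Lapl_A G = \delta_x e$ and $G|_{\partial M} = 0$. (Cut off an interior parametrix \cite[Chapter 7]{Tay} near $x$, and remove the smooth error by solving a Dirichlet problem.) Green's formula gives
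\begin{equation}\label{green}
\langle u_f(x), e\rangle = -\int_{\partial M} \langle f, (d_AG)(\nu)\rangle.
\end{equation}

We say that a section \emph{vanishes to first order} on a set if it and its first derivatives are zero at every point of that set.

\begin{theorem}[Unique continuation]\label{UCP}
Let $W \subset M$ be open and connected, and let $S \subset W$ be a non-empty open subset of $M$ or of $\partial M$. Let $z$ be a smooth section of a vector bundle over $W$ which satisfies
\[
|g^{jk}\partial_j\partial_k z| \leq C(|z| + |\partial z|)
\]
near each point, in local coordinates and a local frame. If $z$ vanishes to first order on $S$, then $z = 0$ on $W$.
\end{theorem}

For $S$ open in $M$ this is Aronszajn's theorem \cite{Aro} (see Remark 3 there for systems), which is valid for $z \in H^2_{\mathrm{loc}}$. The case $S \subset \partial M$ reduces to it: in a chart, extend $g$ smoothly and $z$ by zero across $S$. By \eqref{local}, the theorem applies to harmonic sections.

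\subsection{The normal gauge.}\label{sec:gauge}
Near a point $p \in \partial M$ take boundary normal coordinates $(y, t) \in Y \times [0, \delta)$, where $Y$ is a small coordinate ball in $\partial M$ and $t$ is the distance to $\partial M$. Choose orthonormal frames of $E$ and $E'$ over $Y$, and extend them along the $t$-lines by parallel transport for $A$ and $B$ respectively. If $p \in \Gamma$, we take $Y \subset \Gamma$ and start from the same frame for both bundles.

In these frames, sections of either bundle are $\mathbb{C}^m$-valued functions, and $A$ and $B$ are skew-Hermitian matrices of $1$-forms with no $dt$ component. Thus for $p \in \Gamma$, hypothesis \eqref{DN} says that $u_f - v_f = O(t^2)$ for all $f \in C_0^\infty(\Gamma; E)$.

\section{Boundary determination for a connection}\label{sec:boundary}

In this section we recover the first order jet of the connection on $\Gamma$. The Yang-Mills equation plays no part here.

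\begin{prop}\label{jet}
Let $A$ and $B$ be unitary connections satisfying \eqref{DN}. In the normal gauge near any $p \in \Gamma$, we have $B - A = O(t^2)$.
\end{prop}

\begin{proof}
Suppose that $B - A = t^k\alpha$ with $\alpha$ smooth and $k \in \{0, 1\}$. We show that $\alpha|_{t = 0} = 0$. Applying this with $k = 0$ and then with $k = 1$ proves the proposition.

\smallskip
\emph{Step 1: an approximate solution.} Fix $b_0 \in C_0^\infty(Y; \mathbb{C}^m)$ and a non-zero real covector $\xi = \xi_j\,dy^j$ with constant coefficients. Put $\rho(y) = |\xi|_{g(y, 0)} > 0$. For $\lambda \geq 1$ let
\[
w = e^{i\lambda\Phi}b, \qquad \Phi = \xi \cdot y + it\rho(y) + t^2\Phi_2(y), \qquad b = \chi(t)\big(b_0(y) + tb_1(y)\big),
\]
where the cutoff $\chi$ equals $1$ near $t = 0$. Writing $Tb = 2(d\Phi, d_Ab) - (d^*d\Phi)b$, we have
\[
\Lapl_A w = e^{i\lambda\Phi}\big(\lambda^2(d\Phi, d\Phi)b - i\lambda Tb + \Lapl_A b\big).
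\]
At $t = 0$ we have $(d\Phi, d\Phi) = 0$ and
\begin{align*}
\partial_t(d\Phi, d\Phi) &= 4i\rho\,\Phi_2 + 2i(\xi, d\rho) + \partial_t|\xi|_g^2,\\
Tb &= 2i\rho\, b_1 + 2(\xi, d_Ab_0) - (d^*d\Phi)b_0.
\end{align*}
Choose first $\Phi_2$ and then $b_1$ so that the right hand sides vanish. Then $(d\Phi, d\Phi) = O(t^2)$, $Tb = O(t)$ and $\supp b_1 \subset \supp b_0$. Take the support of $\chi$ so small that $b$ is compactly supported in $Y \times [0, \delta)$ and $\im\Phi \geq 2ct$ on $\supp b$, for some $c > 0$. With constants independent of $\lambda$,
\begin{equation}\label{error}
|\Lapl_A w| \leq C(\lambda^2t^2 + \lambda t + 1)e^{-2c\lambda t} \leq C'e^{-c\lambda t}.
\end{equation}
Extending by zero, we regard $w$ as a section of both $E$ and $E'$. Its boundary value $f$ lies in $C_0^\infty(\Gamma; E)$.

\smallskip
\emph{Step 2: the energy inequality.} The section $r = w - u_f$ of $E$ vanishes on $\partial M$, and $|\partial_t r| \leq |d_Ar|$ in the normal gauge. Hence
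\[
|r(y, t)| \leq t^{1/2}\Big(\int_0^\delta |d_Ar(y, s)|^2\,ds\Big)^{1/2}.
\]
Integration by parts, \eqref{error} and the Cauchy-Schwarz inequality in $y$ give
\[
Q_A(r) = \int_M \langle \Lapl_A w, r\rangle \leq C\,Q_A(r)^{1/2}\int_0^\infty t^{1/2}e^{-c\lambda t}\,dt,
\]
so $Q_A(r) = O(\lambda^{-3})$. By \eqref{dirichlet} for both connections and by \eqref{DN},
\begin{equation}\label{ineq}
Q_B(w) \geq Q_B(v_f) = Q_A(u_f) = Q_A(w) - Q_A(r) \geq Q_A(w) - C\lambda^{-3}.
\end{equation}

\smallskip
\emph{Step 3: the sign of $\xi$.} We have $d_Aw = e^{i\lambda\Phi}(i\lambda\,d\Phi \otimes b + d_Ab)$ and $d_Bw = d_Aw + t^k\alpha w$. Since $\alpha$ has no $dt$ component, on $\supp b$ we get
\begin{align*}
|d_Bw|^2 - |d_Aw|^2 &= 2t^k\re\langle d_Aw, \alpha w\rangle + t^{2k}|\alpha w|^2\\
&= 2\lambda t^ke^{-2\lambda\im\Phi}\big(q(y) + O(t + \lambda^{-1})\big),
\end{align*}
where $q = \re\langle ib_0, (\xi, \alpha)b_0\rangle|_{t = 0}$. Integrate over $M$ and substitute $s = \lambda t$. By dominated convergence,
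\[
\lim_{\lambda \to \infty} \lambda^k\big(Q_B(w) - Q_A(w)\big) = 2\int_Y q \int_0^\infty s^ke^{-2\rho s}\,ds = 2\int_Y \frac{q}{(2\rho)^{k + 1}}.
\]
By \eqref{ineq} the last integral is non-negative. Replacing $\xi$ by $-\xi$ reverses its sign, so it is zero.

Now take $b_0 = \psi e$, with arbitrary real $\psi \in C_0^\infty(Y)$ and $e \in \mathbb{C}^m$. It follows that the quadratic form of the Hermitian matrix $i(\xi, \alpha)$ vanishes at every point of $Y$, so this matrix is zero there. As $\xi$ is arbitrary, $\alpha|_{t = 0} = 0$.
\end{proof}

\section{Recovering a Yang-Mills connection and its bundle}\label{sec:global}

We now assume the hypotheses of Theorem \ref{main}. All boundary values $f, f_1, \dotsc, f_m$ in this section belong to $C_0^\infty(\Gamma; E)$.

\begin{definition}
A \emph{matching} over an open set $W \subset M$ is a smooth unitary isomorphism $H: E'|_W \to E|_W$ such that $H^*A = B$ and $Hv_f = u_f$ on $W$ for every $f$.
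\end{definition}

The first lemma implies that any two matchings agree on their common domain.

\begin{lemma}\label{span}
For $x \in M^\circ$, the vectors $u_f(x)$ span $E_x$ and the vectors $v_f(x)$ span $E'_x$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $E$. Let $e \in E_x$ be orthogonal to every $u_f(x)$, and let $G$ be as in \eqref{green}. Then $(d_AG)(\nu) = 0$ on $\Gamma$, so $G$ vanishes to first order on $\Gamma$. The set $M \setminus \{x\}$ is connected because $n \geq 2$, so $G = 0$ on it by Theorem \ref{UCP}. As $G$ is integrable, $\delta_x e = \Lapl_A G = 0$. Thus $e = 0$.
\end{proof}

The second lemma produces matchings. Given $f_1, \dotsc, f_m$, put
\[
U = (u_{f_1}, \dotsc, u_{f_m}), \qquad V = (v_{f_1}, \dotsc, v_{f_m}).
\]
Where these are frames, let $\omega_A = U^{-1}d_AU$ and $\omega_B = V^{-1}d_BV$ be the connection matrices.

\begin{lemma}\label{continue}
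Let $W$ and $S$ be as in Theorem \ref{UCP}. Suppose that $U$ and $V$ are frames over $W$, and put $H = UV^{-1}$. If $H$ is unitary on $S$, and if $\omega_A - \omega_B$ and all the sections $Hv_f - u_f$ vanish to first order on $S$, then $H$ is a matching over $W$.
\end{lemma}

\begin{proof}
Let $\omega$ be $\omega_A$ or $\omega_B$. The frames are harmonic, so \eqref{local} with constant $b$ gives $d^*\omega = (\omega, \omega)$. Applying $d$ and adding \eqref{YM}, we obtain
\[
(dd^* + d^*d)\omega = d(\omega, \omega) - d^*(\omega \wedge \omega) + g^{jk}[\omega_j, F_{kl}]\,dx^l.
\]
The operator on the left has principal part $-g^{jk}\partial_j\partial_k$ on each component. The right hand side is a polynomial in $\omega$ and its first derivatives, with coefficients depending only on $g$. Subtracting the two equations, we see that Theorem \ref{UCP} applies to $\omega_A - \omega_B$. Hence $\omega_A = \omega_B$ on $W$, which says that $H^*A = B$.

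Consequently $H$ intertwines the parallel transports of the two unitary connections. It is unitary on $S$, hence on all of $W$. It follows that $\Lapl_A H = H\Lapl_B$, so $Hv_f - u_f$ is harmonic on $W$. By Theorem \ref{UCP} it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Omega$ be the set of points of $M^\circ$ that have a neighbourhood carrying a matching. It is open, and by Lemma \ref{span} the local matchings glue to a single matching $H$ over $\Omega$.

\smallskip
\emph{Step 1: $\Omega$ is non-empty.} Work in the normal gauge near some $p \in \Gamma$. Choose $f_1, \dotsc, f_m$ equal to the standard basis of $\mathbb{C}^m$ near $p$. Let $W$ be a connected neighbourhood of $p$, so small that $U$ and $V$ are invertible on $W$ and equal to $\Id$ on $S = W \cap \partial M$.

By \eqref{DN} we have $U - V = O(t^2)$. By \eqref{local} and Proposition \ref{jet},
\[
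\Lapl_A(U - V) = (\Lapl_B - \Lapl_A)V = O(t).
\]
At $t = 0$ the left hand side equals $-\partial_t^2(U - V)$, so in fact $U - V = O(t^3)$. Using Proposition \ref{jet} and \eqref{DN} once more, we find
\begin{gather*}
\omega_A - \omega_B = U^{-1}(dU + AU) - V^{-1}(dV + BV) = O(t^2),\\
UV^{-1}v_f - u_f = v_f - u_f + O(t^3) = O(t^2).
\end{gather*}
Lemma \ref{continue} now gives a matching over $W$.

\smallskip
\emph{Step 2: $\Omega$ is closed in $M^\circ$.} Let $x \in \overline{\Omega} \cap M^\circ$. By Lemma \ref{span}, we may choose $f_1, \dotsc, f_m$ so that $V(x)$ is a basis of $E'_x$. On $\Omega$ we have $U = HV$ with $H$ unitary, so $U$ and $V$ have the same Gram matrix there. By continuity this also holds at $x$, so $U(x)$ is a basis of $E_x$.

Let $W \subset M^\circ$ be a connected neighbourhood of $x$ over which $U$ and $V$ are frames. On the non-empty open set $S = W \cap \Omega$, the map $UV^{-1}$ equals the matching $H$. So on $S$ it is unitary, and $\omega_A - \omega_B$ and $UV^{-1}v_f - u_f$ vanish identically. Lemma \ref{continue} gives a matching over $W$, and so $x \in \Omega$. Since $M^\circ$ is connected, we conclude that $\Omega = M^\circ$.

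\smallskip
\emph{Step 3: extension to $\partial M$.} We argue as in \cite[Remark 4.7]{Cek}, following \cite{KOP}. In the normal gauge near any boundary point, $H^*A = B$ gives $\partial_tH = 0$ for $t > 0$. Thus $H$ extends smoothly to $t = 0$, and by continuity it is a matching over $M$. On $\Gamma$ the identity $Hv_f = u_f$ reads $Hf = f$ for every $f \in C_0^\infty(\Gamma; E)$. Therefore $H|_\Gamma = \Id$.
\end{proof}

\begin{rem}
Conversely, any $H$ as in Theorem \ref{main} sends $v_f$ to a harmonic section with boundary value $f$. Hence $Hv_f = u_f$, which implies \eqref{DN}. Together with Lemma \ref{span}, this also shows that $H$ is unique.
\end{rem}

\begin{rem}
The Yang-Mills equation was used once, in the first paragraph of the proof of Lemma \ref{continue}. We have not reproved the other results of \cite{Cek}, such as the full Taylor series at the boundary and the single-measurement and non-unitary variants for line bundles. Theorem \ref{main} does not depend on them.
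\end{rem}

\end{document}
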